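# Stationary Gromov–Witten invariants of projective space when the genus grows linearly with the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norbury proved that the normalised stationary invariants of $\mathbb P^N$ are quasi-polynomial in descendant orders $m_i\ge 3g-1$, and deduced their large-degree asymptotics at fixed genus. We determine their asymptotics, including the constant factor, when the genus tends to infinity and is at most a small constant times the degree $d$. Within this range, Norbury's asymptotic formula holds if and only if $g=o(\sqrt d)$, and we compute the correction at and beyond this threshold. We also remove the restriction $m_i\ge 3g-1$ and express every non-stationary descendant invariant through derivatives of the stationary quasi-polynomials.

## 1. Introduction

Fix $N\ge1$, put $h=N+1$, and let $H$ be the hyperplane class of $\mathbb P^N$. Throughout, $n\ge 1$, $\chi=2g-2+n>0$ and $D=3g-3+n$. Invariants are connected and summed over all degrees. Put

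$$c(m)=\prod_{j=1}^m\lceil j/h\rceil,\qquad p_g(m)=\prod_{i=1}^n c(m_i)\cdot\Big\langle\prod_{i=1}^n\tau_{m_i}(\mathrm{pt})\Big\rangle_g .$$

Write $|m|=\sum m_i$. The only degree that contributes is given by $hd=|m|+(N-3)(g-1)+(N-1)n$. Call $m$ *admissible* if $d$ is an integer, that is, if $|m|\equiv2\chi \pmod h$. Let $\bar m$ denote reduction modulo $h$, and put

$$Q_g(m)=h^{3-2g-n}\sum_{|k|=D}m_1^{k_1}\cdots m_n^{k_n}\int_{\overline{\mathcal M}_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}.$$

### 1.1. Known results

Norbury [N] proved that, for $m_i\ge3g-1$, the function $p_g$ is a polynomial on each admissible class modulo $h$, with top-degree part $Q_g$. Hence $p_g\sim Q_g$ **for fixed $g$**. He expected the restriction on $m_i$ to be unnecessary, and noted that it can be dropped for $g\le1$ and weakened for $g=2$.

More is known for $N=1$. There are exact formulas [OP, DYZ]. The Norbury–Scott conjecture [NS], proved in [DOSS], removes the restriction, and non-stationary invariants are recovered from stationary ones in [BN]. Large-genus asymptotics at fixed degree are studied in [ALR].

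For $N\ge2$ there are bounds at fixed genus [Z], and complete fixed-genus expansions for the primary invariants of $\mathbb P^2$ [GTX]. For growing genus, Borot, Eynard and Giacchetto [BEG] prove factorial upper bounds for topological recursion, with non-optimal exponential rates. Sharp large-genus asymptotics are known when the target is a point [Ag, EGGGL, GYZ]. I know of no earlier asymptotic formula for these invariants with $N\ge2$ in which both genus and degree tend to infinity.

### 1.2. An exact formula for all descendants

Set $\tau_j=0$ for $j<0$. Working modulo $\varepsilon^h$, define

$$\mathsf T_m(\varepsilon)=\sum_{b=0}^N\varepsilon^b\tau_{m+b}(H^{N-b}),\qquad
\gamma_m(\varepsilon)=\begin{cases}\prod_{j=1}^m(\lceil j/h\rceil+\varepsilon)^{-1},&m\ge0,\\ \varepsilon^{-m},&m<0.\end{cases}$$

**Theorem 1.** *For each admissible class $\bar m$ there is a polynomial $P_{g,\bar m}$ of degree $D$, with top-degree part $Q_g$, such that for all $m$ in that class with $m_i\ge-N$,*

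$$\Big\langle\prod_i\mathsf T_{m_i}(\varepsilon_i)\Big\rangle_g=\prod_i\gamma_{m_i}(\varepsilon_i)\cdot P_{g,\bar m}(m+h\varepsilon)\pmod{\varepsilon_1^h,\dots,\varepsilon_n^h}.$$

*In particular, $p_g(m)=P_{g,\bar m}(m)$ whenever all $m_i\ge0$.*

Every descendant invariant is a coefficient of the left side. For example, inserting $\tau_1(1)$ amounts to applying $h\,\partial/\partial m_{n+1}$ at $m_{n+1}=1-N$. This gives, for every $N$, the form of the dilaton equation asked about in [N, §3.2]. Theorem 1 is a short consequence of the Kontsevich–Manin formula. The main result is the next theorem.

### 1.3. The main theorem

Define series $\rho_j(u)=\sum_k\rho_{j,k}u^k$ for $0\le j\le N$, with $\rho_h=\rho_0$, by

$$\rho_{j,0}=1,\qquad h(\rho_{j+1,k+1}-\rho_{j,k+1})=(k+\tfrac N2-j)\rho_{j,k}.\tag{1}$$

Let $\mathcal B$ be the linear map $u^k\mapsto z^{2k+1}/(2k+1)!!$ for $k\ge-1$, with $(-1)!!=1$. Put $x=z^2/2$. We regard series in $z$ as functions of $x$ through $z=\sqrt{2x}$. Set

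$$A=\mathcal B(u\rho_0),\qquad I_j=\mathcal B(u^{-1}\rho_j),\qquad
E(x)=\exp\int_0^x\Big(\frac1t-\frac2h\sum_{j=0}^NI_j(t)I_{N-j}(t)\Big)dt,$$

$$f_{m,\varepsilon}(x)=\int_0^x\Big(\frac{h+x}{h+t}\Big)^{m+h\varepsilon+h/2}\,\frac{h\,I_{\bar m}(t)}{h+t}\,dt .$$

Lemma 4 shows that (1) has a unique solution and that these series converge near $0$. Since $A=z^3/3+O(z^5)$, the equation

$$\frac{A(x)}{(h+x)A'(x)}=\theta$$

has a unique small solution $x_\theta=\frac{3h}2\theta+O(\theta^2)$, holomorphic in $\theta$. Put

$$\theta=\frac{\chi}{|m|},\qquad \Psi(x)=|m|\log(1+x/h)-\chi\log 3A(x),\qquad\sigma^2=x_\theta^2\,\Psi''(x_\theta).$$

**Theorem 2.** *There is $\kappa>0$, depending only on $N$, with the following property. Fix $n$ and let $g\to\infty$. Uniformly for admissible $m\in\mathbb Z_{\ge0}^n$ with $\theta\le\kappa$, and for complex $|\varepsilon_i|\le1$,*

$$P_{g,\bar m}(m+h\varepsilon)=h^g\,\frac{(6g-5+2n)!!}{24^g\,g!}\cdot\frac{E(x_\theta)\prod_if_{m_i,\varepsilon_i}(x_\theta)}{(3A(x_\theta))^{\chi}\sqrt{2\pi\sigma^2}}\,(1+o(1)).$$

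*At $\varepsilon=0$ the left side is $p_g(m)$.*

No condition is placed on the relative sizes of the $m_i$. To compare with Norbury's formula, define

$$\Phi(\theta)=\log\Big(1+\frac{x_\theta}h\Big)-\frac32\theta-\theta\log\frac{3A(x_\theta)}{(3h\theta)^{3/2}} .$$

**Corollary 3.** *We have $\Phi(\theta)=\frac{h^2-46}{40}\theta^2+O(\theta^3)$. Fix $n$. After decreasing $\kappa$ if necessary, the following hold as $|m|\to\infty$, uniformly over all $g\ge0$ and admissible $m\in\mathbb Z_{\ge0}^n$ with $\theta\le\kappa$.*

1. *$p_g(m)=Q_g(m)\exp\big(|m|\Phi(\theta)+O(\theta)+o(1)\big)$.*
2. *$p_g(m)\sim Q_g(m)$ if and only if $g^2/d\to0$. If $g^2/d\to\lambda<\infty$, then*
$$\frac{p_g(m)}{Q_g(m)}\longrightarrow\exp\Big(\frac{(N+1)^2-46}{10(N+1)}\,\lambda\Big).$$
3. *If every $m_i\to\infty$ and $0\le b_i\le N$, then*
$$\Big\langle\prod_i\tau_{m_i+b_i}(H^{N-b_i})\Big\rangle_g\sim\Big\langle\prod_i\tau_{m_i}(\mathrm{pt})\Big\rangle_g\prod_i\frac{(-h\log m_i)^{b_i}}{b_i!}.$$

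Thus beyond the threshold $Q_g$ is too large for $N\le5$ and too small for $N\ge6$. We do not compute $\kappa$, and make no claim for $\theta>\kappa$.

**Example.** For $N=1$ write $x=2\cosh\alpha-2$. Then $A=2\sqrt2(\alpha\cosh\alpha-\sinh\alpha)$, $E=\cosh^{-2}(\alpha/2)$ and $\theta=1-\tanh\alpha/\alpha$. The limit in part 2 is $e^{-21\lambda/10}$. This agrees with the one-point formula of [OP],

$$\langle\tau_{2g-2+2d}(\mathrm{pt})\rangle_g=d!^{-2}\,[t^{2g}]\Big(\frac{\sinh (t/2)}{t/2}\Big)^{2d-1}.$$

### 1.4. Method and conventions

When $g$ is proportional to $d$, the translation (dilaton) terms in Givental's graph sum affect the exponential growth rate, so they cannot be treated as errors. We remove them exactly by a change of coordinate (§5). Graphs with one vertex then dominate (§6), and their sum is a contour integral that we evaluate at a saddle point (§§7–8). The shape of the answer is the one suggested by instanton calculations in matrix models [MSW], and $E$ is a phase factor of the kind introduced in [G2].

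Constants $c,C>0$ depend only on $N$ and may change from line to line. Constants $C_n$, and the error terms in Theorem 2 and Corollary 3, may also depend on $n$.

## 2. Quoted results

Let $\Omega_{g,n}$ be the Gromov–Witten cohomological field theory on $\mathcal H=H^*(\mathbb P^N,\mathbb C)$, with Novikov variable $q=1$. Quantum powers are $H^{*a}=H^{a\bmod h}$ for $a\in\mathbb Z$. For $\xi^h=1$, let $\pi_\xi:\mathcal H\to\mathbb C$ be the character $H^j\mapsto\xi^j$. The corresponding idempotent has square norm $1/\Delta_\xi$, where $\Delta_\xi=h/\xi$. The degree-zero part of $\Omega_{g,n}(b_1,\dots,b_n)$ is $\sum_\xi\Delta_\xi^{g-1}\prod_i\pi_\xi(b_i)$.

**Descendants and ancestors** ([KM]; [G1, §5]). Put $S_0=1$, $S_j=0$ for $j<0$, and $(a,S_jb)=\sum_{d>0}q^d\langle\tau_0(a)\tau_{j-1}(b)\rangle_{0,d}$ for $j>0$. The quantum differential equation is

$$q\partial_qS_jb+S_{j-1}(H\cup b)=H*S_{j-1}b.\tag{2}$$

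At $q=1$,

$$\Big\langle\prod_i\tau_{m_i}(b_i)\Big\rangle_g=\int_{\overline{\mathcal M}_{g,n}}\Omega_{g,n}\Big(\bigotimes_i\sum_{k\ge0}\psi_i^kS_{m_i-k}b_i\Big).\tag{3}$$

**Virasoro constraints** (Witten–Kontsevich; see [G1, §3]). Write

$$[k_1,\dots,k_n]_g=\prod_i(2k_i+1)!!\int_{\overline{\mathcal M}_{g,n}}\prod_i\psi_i^{k_i}\ \ge0.$$

For $f=-z^3/3+\sum_{k\ge0}s_kz^{2k+1}$, put

$$Z_\hbar[f]=\exp\sum_{g,n,k}\frac{\hbar^{g-1}}{n!}[k]_g\,s_{k_1}\cdots s_{k_n}.$$

For $j\ge1$,

$$\Big(-\partial_{s_{j+1}}+\sum_k(2k+1)s_k\partial_{s_{k+j}}+\frac\hbar2\sum_{a+b=j-1}\partial_{s_a}\partial_{s_b}\Big)Z_\hbar=0.\tag{4}$$

**The Givental–Teleman formula** ([G1], [T], in the conventions of [PPZ]). Let $\mathcal E=hH*$ and $\mu H^j=(j-N/2)H^j$. Let $R(u)=\sum R_ku^k$ be the unique solution of $R_0=1$, $[R_{k+1},\mathcal E]=(k+\mu)R_k$. Define

$$W^{\xi\xi'}(z,w)=(\mathcal B\pi_\xi\otimes\mathcal B\pi_{\xi'})\sum_{j=0}^N\frac{H^j\otimes H^{N-j}-R^{-1}(u)H^j\otimes R^{-1}(u')H^{N-j}}{u+u'}.$$

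For $K=\sum K_{ab}z^{2a+1}w^{2b+1}$, write $\partial_K=\frac12\sum K_{ab}\partial_{s_a}\partial_{s_b}$. With one set of variables $s_{\xi,k}$ for each $\xi$, write likewise $\partial_W=\frac12\sum W^{\xi\xi'}_{ab}\partial_{s_{\xi,a}}\partial_{s_{\xi',b}}$. For $\mathbf t\in\mathcal H[[u]]$ with indeterminate coefficients,

$$\exp\sum_{g,n}\frac{\hbar^{g-1}}{n!}\int\Omega_{g,n}(\mathbf t(\psi_1),\dots,\mathbf t(\psi_n))
=e^{\hbar\partial_W}\prod_\xi Z_{\hbar\Delta_\xi}[f_\xi]\,\Big|_{f_\xi=\mathcal B\pi_\xi R^{-1}(\mathbf t-u\mathbf 1)}.\tag{5}$$

**Aggarwal's estimates** [Ag, Proposition 1.2 and Theorem 1.5]. Put $G_{g,n}=(6g-5+2n)!!/(24^gg!)$. For all $g$, $n$ and $|k|=D$,

$$[k]_g\le(3/2)^{n-1}G_{g,n}.\tag{6}$$

For fixed $n$ and $g\to\infty$, uniformly in $|k|=D$,

$$[k]_g=G_{g,n}(1+o(1)).\tag{7}$$

We also note that Stirling's formula and $G_{g,n+1}/G_{g,n}=6g-3+2n\le5\chi$ give

$$G_{g,n}\le C^n(3/2)^\chi(\chi-1)!,\qquad G_{g,n}\sim\frac{2^n}{4\pi}(3/2)^\chi(\chi-1)!\quad(n\text{ fixed}).\tag{8}$$

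## 3. Proof of Theorem 1

Put $X_m=\sum_{b=0}^N\varepsilon^bS_{m+b}H^{N-b}$. If $\deg H=1$ and $\deg q=h$, each $S_{m+b}H^{N-b}$ is homogeneous of degree $N+m$. It therefore contains only the power $q^{\lceil m/h\rceil}$. So (2) gives

$$(\lceil m/h\rceil+\varepsilon)X_m=H*X_{m-1}\pmod{\varepsilon^h}.$$

For $-N\le m\le0$ only $S_0$ contributes, so $X_m=\varepsilon^{-m}H^{N+m}$. For $m<-N$ we have $X_m=0$. Hence, at $q=1$, $X_m=\gamma_m(\varepsilon)H^{*(N+m)}$ for every $m$.

The identity $\gamma_{m-1}=(\lceil m/h\rceil+\varepsilon)\gamma_m$ holds modulo $\varepsilon^h$ for all integers $m$. Thus (3) replaces $\mathsf T_m(\varepsilon)$ by $\sum_k\psi^kX_{m-k}=\gamma_m(\varepsilon)\mathbf v_{m,\varepsilon}(\psi)$, where

$$\mathbf v_{m,\varepsilon}(u)=\sum_{k\ge0}u^kH^{*(N+m-k)}\prod_{l=0}^{k-1}\Big(\Big\lceil\frac{m-l}h\Big\rceil+\varepsilon\Big).$$

Each factor in the product is $(m+h\varepsilon)/h$ plus a constant depending only on $l$ and $\bar m$. Therefore

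$$P_{g,\bar m}(m+h\varepsilon):=\int_{\overline{\mathcal M}_{g,n}}\Omega_{g,n}\big(\mathbf v_{m_1,\varepsilon_1}(\psi_1),\dots,\mathbf v_{m_n,\varepsilon_n}(\psi_n)\big)\tag{9}$$

defines a polynomial of degree at most $D$ that satisfies the stated identity.

Terms of degree $D$ come from $|k|=D$ and involve only the degree-zero part of $\Omega$. That part equals

$$\sum_\xi (h/\xi)^{g-1}\xi^{nN+|m|-D}=h^{g-1}\sum_\xi\xi^{|m|-2\chi}=h^g.$$

Since $h^{g-D}=h^{3-2g-n}$, the top-degree part is $Q_g$. ∎

From now on the $\varepsilon_i$ in (9) are complex numbers with $|\varepsilon_i|\le1$.

## 4. The $R$-matrix

For an odd series $f$, put $f^\xi(z)=\xi^{1/2}f(\xi^{-1/2}z)$. This multiplies the coefficient of $z^{2k+1}$ by $\xi^{-k}$.

**Lemma 4.**

(a) *The unique solution of (1) is $\rho_j=\pi_1R^{-1}H^j$. It satisfies $|\rho_{j,k}|\le C^kk!$ and $\rho_{0,1}=-(h^2-1)/(24h)$.*

(b) *We have $\mathcal B\pi_\xi R^{-1}(u\mathbf 1)=\xi A^\xi$ and $W^{\xi\xi}(z,w)=\xi^{-1}W^{11}(\xi^{-1/2}z,\xi^{-1/2}w)$.*

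(c) *The series $A$, $zI_j$ and $W^{\xi\xi'}$ converge near $0$, and $\log E=\frac2hW^{11}(z,z)$.*

(d) *We have $\mathcal B\pi_\xi R^{-1}\mathbf v_{m,\varepsilon}=\xi^{N+m}f_{m,\varepsilon}^\xi$.*

*Proof.* Put $\nabla=u\partial_u+\mathcal E/u+\mu$. The recursion for $R$ says that $\nabla\circ R=R\circ(u\partial_u+\mathcal E/u)$. Hence

$$\pi_1R^{-1}\nabla=(u\partial_u+h/u)\,\pi_1R^{-1}.\tag{10}$$

Also, $\mathcal B$ turns multiplication by $u^{-1}$ into $\partial_x$, and $u\partial_u$ into $x\partial_x-\frac12$.

(a) Applying (10) to $H^j$ gives (1). For any solution of (1), the coefficients at level $k$ determine the differences $\delta_j=\rho_{j,k+1}-\rho_{0,k+1}$, and $|\delta_j|\le(k+N)\max_i|\rho_{i,k}|$. Summing (1) over $j$, with $k+1$ in place of $k$, gives

$$h(k+1)\rho_{0,k+1}=-\sum_j(k+1+\tfrac N2-j)\delta_j.$$

This proves uniqueness and the bound. For $k=0$ we have $\delta_j=j(h-j)/(2h)$, which gives $\rho_{0,1}$.

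(b) The map $\Theta:H^j\mapsto\xi^jH^j$ commutes with $\mu$, and satisfies $\Theta\mathcal E\Theta^{-1}=\xi\mathcal E$ and $\pi_\xi=\pi_1\Theta$. Uniqueness of $R$ gives $\Theta R(u)\Theta^{-1}=R(u/\xi)$. Hence $\pi_\xi R^{-1}(u)H^j=\xi^j\rho_j(u/\xi)$, and both formulas follow.

(c) Convergence of $A$ and $zI_j$ follows from (a). By (a) and the proof of (b), the coefficients of total degree $k$ in the numerator defining $W$ are $O(C^kk!)$. After division by $u+u'$, the coefficient of $u^au'^b$ is an alternating sum of $b+1$ of these, with $k=a+b+1$. Since $(2a+1)!!(2b+1)!!\ge a!\,b!$, we get $|W^{\xi\xi'}_{ab}|\le C^{a+b+1}$.

Multiplying the quotient by $u^{-1}+u'^{-1}$ before applying $\mathcal B\otimes\mathcal B$ gives

$$\frac d{dx}W^{11}(z,z)=\frac h{2x}-\sum_jI_jI_{N-j}.$$

This proves the formula for $E$.

(d) The eigenvalue of $\mu$ on $H^{*(N+a)}$ is $N/2+a-h\lceil a/h\rceil$. Comparing coefficients of $u^k$ therefore gives

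$$\nabla\mathbf v_{m,\varepsilon}=(m+h\varepsilon+N/2)\mathbf v_{m,\varepsilon}+hu^{-1}H^{*m}.$$

By (10), $f=\mathcal B\pi_1R^{-1}\mathbf v_{m,\varepsilon}$ satisfies

$$(h+x)\partial_xf-(m+h\varepsilon+h/2)f=hI_{\bar m}.$$

This equation has a unique solution that is an odd power series in $z$, and $f_{m,\varepsilon}$ is such a solution. That proves the case $\xi=1$. The general case follows from $\Theta\mathbf v_{m,\varepsilon}(u)=\xi^{N+m}\mathbf v_{m,\varepsilon}(u/\xi)$. ∎

## 5. Removing the translation

Composition of series always refers to the variable $z$. Put $\Lambda(z,w)=\frac12\log\frac{z-w}{z+w}$. For an odd series $\varphi=z+O(z^3)$, define

$$K_\varphi=\Lambda(\varphi(z),\varphi(w))-\Lambda(z,w)=\frac12\log\Big(\frac{\varphi(z)-\varphi(w)}{z-w}\cdot\frac{z+w}{\varphi(z)+\varphi(w)}\Big).$$

This is a symmetric power series, odd in each variable, and it converges if $\varphi$ does. On the diagonal, $e^{2K_\varphi(z,z)}=z\varphi'(z)/\varphi(z)$.

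Trading translations of the times for Virasoro group elements is a known device [LW, Al1, Al2]. We prove the form we need.

**Lemma 5.** $Z_\hbar[f]=(e^{\hbar\partial_{K_\varphi}}Z_\hbar)[f\circ\varphi]$.

*Proof.* Give $\hbar$ weight $3$ and $s_k$ weight $1-k$, so that $Z_\hbar$ has weight $0$. The operator $\hbar\partial_{s_a}\partial_{s_b}$ raises weight by $a+b+1$. The substitution $f\mapsto f\circ\varphi$ adds to $s_k$ multiples of $s_l$ with $l<k$ and, if $k\ge2$, a constant. All of these have higher weight than $s_k$. Thus every coefficient below is a finite sum.

For odd $Y=O(z^3)$, let $\mathcal D_Y$ be differentiation of functions of $f$ in the direction $Y\partial_zf$, and let $\hat Y=Y(z)\partial_z+Y(w)\partial_w$. For $Y=z^{2j+1}$, the operator $\mathcal D_Y$ is the first-order part of (4), and

$$\hat Y\Lambda=zw\,\frac{z^{2j}-w^{2j}}{z^2-w^2}=\sum_{a+b=j-1}z^{2a+1}w^{2b+1}.$$

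By linearity, $(\mathcal D_Y+\hbar\partial_{\hat Y\Lambda})Z_\hbar=0$ for all such $Y$. The same explicit formula for $\mathcal D_Y$ gives $[\mathcal D_Y,\partial_K]=-\partial_{\hat YK}$.

Put $\varphi_t=z+t(\varphi-z)$, $K=K_{\varphi_t}$ and $Y=\partial_t\varphi_t/\partial_z\varphi_t$. Then $\partial_t(f\circ\varphi_t)=Y\partial_z(f\circ\varphi_t)$ and $\partial_tK=\hat Y(K+\Lambda)$. The $t$-derivative of $(e^{\hbar\partial_K}Z_\hbar)[f\circ\varphi_t]$ is therefore the value at $f\circ\varphi_t$ of

$$(\mathcal D_Y+\hbar\partial_{\hat YK}+\hbar\partial_{\hat Y\Lambda})e^{\hbar\partial_K}Z_\hbar=e^{\hbar\partial_K}(\mathcal D_Y+\hbar\partial_{\hat Y\Lambda})Z_\hbar=0.$$

Comparing $t=0$ and $t=1$ proves the lemma. ∎

Now choose $\varphi=z+O(z^3)$ with $A\circ\varphi=z^3/3$. It is odd and convergent, with real coefficients, and $(\xi A^\xi)\circ\varphi^\xi=z^3/3$ for every $\xi$.

Apply Lemma 5, with $\varphi^\xi$, to the factor indexed by $\xi$ in (5). By the chain rule and Lemma 4(b), the right side of (5) equals $e^{\hbar\partial_{\widetilde W}}\prod_\xi Z_{\hbar\Delta_\xi}$ evaluated at

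$$-z^3/3+(\mathcal B\pi_\xi R^{-1}\mathbf t)\circ\varphi^\xi,$$

where

$$\widetilde W^{\xi\xi'}(z,w)=W^{\xi\xi'}(\varphi^\xi(z),\varphi^{\xi'}(w))+\delta_{\xi\xi'}\Delta_\xi K_{\varphi^\xi}(z,w).$$

There is no longer any translation. The new kernels converge, so $|\widetilde W^{\xi\xi'}_{ab}|\le C^{a+b+1}$. Define $E_r$ by the first identity below. Lemma 4(b),(c) give the second.

$$\sum_rE_rz^{2r}=(E\circ\varphi)\frac{z\varphi'}{\varphi},\qquad
\exp\big(2\widetilde W^{\xi\xi}(z,z)/\Delta_\xi\big)=\sum_r\xi^{-r}E_rz^{2r}.\tag{11}$$

Write $f_i=f_{m_i,\varepsilon_i}$ and $f_i\circ\varphi=\sum_ka_i(k)z^{2k+1}$. Wick's formula, (9) and Lemma 4(d) give

$$P_{g,\bar m}(m+h\varepsilon)=\sum_{\xi_1,\dots,\xi_n}\ \sum_{k_1,\dots,k_n}F_g(\boldsymbol\xi,k)\prod_i\xi_i^{N+m_i-k_i}a_i(k_i).\tag{12}$$

Here $F_g(\boldsymbol\xi,k)$ is a sum over connected stable graphs $\Gamma$ of type $(g,n)$, weighted by $1/|\mathrm{Aut}\,\Gamma|$, and over the following decorations. Each vertex $v$ has a colour $\xi_v$, and each half-edge has a label in $\mathbb Z_{\ge0}$. Leg $i$ has label $k_i$ and lies on a vertex of colour $\xi_i$. A vertex contributes $\Delta_{\xi_v}^{g_v-1}[\text{labels at }v]_{g_v}$. An edge from $v$ to $v'$ with labels $a,b$ contributes $\widetilde W^{\xi_v\xi_{v'}}_{ab}$.

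## 6. The graph sum in large genus

Put $r=D-|k|$. The dimension constraints at the vertices force

$$\sum_{\text{edges}}(a+b+1)=r.\tag{13}$$

In particular, $F_g=0$ if $r<0$.

**Proposition 6.** *There is $C_0$, depending only on $N$, and for each $n$ a sequence $\delta_g\to0$, such that for all $\boldsymbol\xi$ and $k$ with $r\ge0$,*

$$\Big|\frac{F_g(\boldsymbol\xi,k)}{h^{g-1}G_{g,n}}-\mathbf 1_{\xi_1=\dots=\xi_n}\,\xi_1^{1-g-r}E_r\Big|\le\delta_gC_0^{\,r}.$$

*Proof.* **Reduction to a count.** Consider graphs with $V$ vertices and $\ell$ edges. By connectedness and (13), $V-1\le\ell\le r$. Let $n_v$ be the valence of $v$, including legs, and put $\chi_v=2g_v-2+n_v\ge1$. Then

$$\sum\chi_v=\chi,\qquad\sum n_v=2\ell+n,\qquad\sum(g_v-1)=g-1-\ell.$$

A graph has at most $h^V$ colourings and at most $4^r$ labellings satisfying (13). The product of its edge factors has modulus at most $C^r$. By (6) and (8), these graphs contribute to $F_g/(h^{g-1}G_{g,n})$ a total of modulus at most

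$$C_nC^r\frac{\Sigma(V,\ell)}{(\chi-1)!},\qquad\text{where }\ \Sigma(V,\ell)=\sum_\Gamma\frac{\prod_v(\chi_v-1)!}{|\mathrm{Aut}\,\Gamma|}.\tag{14}$$

**Graphs with $V\ge2$.** Let $d_v$ count the half-edges at $v$ that are not legs. Ordering the vertices and the half-edges at each vertex gives

$$\Sigma(V,\ell)\le\frac{(2\ell-1)!!}{V!}\sum_{\text{placements of legs}}\ \sum_{\sum d_v=2\ell}\ \sum_{(\chi_v)}\prod_v\frac{(\chi_v-1)!}{d_v!}.$$

The first two sums have at most $V^n2^{3\ell}\le C_nC^\ell$ terms together.

Put $j_v=\max(d_v-3,0)$, $j=\sum j_v$ and $b_v=\chi_v-1-j_v$. Then $b_v\ge0$ and $\sum b_v=\chi-V-j$. Also,

$$\prod_v\frac{(\chi_v-1)!}{d_v!}\le\prod_v\binom{\chi_v-1}{j_v}b_v!\le\binom{\chi-V}{j}\prod_vb_v!.$$

The inequality $\sum_{b=0}^Bb!(B-b)!\le3B!$ gives, by induction, $\sum_{b_1+\dots+b_V=B}\prod b_v!\le3^VB!$. Thus the innermost sum is at most $3^V(\chi-V)!/j!$.

Since $\max(0,2\ell-3V)\le j\le2\ell$, we have $\ell\le2V+j\le4\ell+2$. Consequently

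$$(2\ell-1)!!\le2^\ell(2V+j)!\le2^\ell3^{4\ell+2}\,V!^2\,j!.$$

Combining these bounds and using $(V-2)!(\chi-V)!\le(\chi-2)!$, we get

$$\Sigma(V,\ell)\le C_nC^\ell\,V!\,(\chi-V)!\le C_nC^\ell\,V^2(\chi-2)!.$$

There are at most $(r+1)^2$ pairs $(V,\ell)$. By (14), all graphs with $V\ge2$ together contribute at most $C_nC^r/\chi$.

**Graphs with $V=1$.** These occur only when all $\xi_i$ equal a single $\xi$. By (14) they contribute at most $C_nC^r$. Their exact contribution to $F_g$ is

$$\sum_{\ell\le g}\frac{\Delta_\xi^{g-1-\ell}}{2^\ell\ell!}\sum_{\sum(a_i+b_i+1)=r}[k,a_1,b_1,\dots,a_\ell,b_\ell]_{g-\ell}\prod_{i=1}^\ell\widetilde W^{\xi\xi}_{a_ib_i}.$$

Fix $r$ and let $g\to\infty$. We have $G_{g-1,n+2}/G_{g,n}=24g/(6g-5+2n)\to4$. So by (7), each bracket divided by $G_{g,n}$ tends to $4^\ell$, uniformly in $k$. By (11), the normalised contribution is

$$\xi^{1-g}[z^{2r}]\exp\big(2\widetilde W^{\xi\xi}(z,z)/\Delta_\xi\big)+o(1)=\xi^{1-g-r}E_r+o(1).$$

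**Uniformity in $r$.** Let $\delta_{g,r}$ be the maximum of the left side of the proposition for given $g$ and $r\le D$. Since $|E_r|\le C^r$, we have shown that $\delta_{g,r}\le C_nC^r$, and that $\delta_{g,r}\to0$ for each fixed $r$. Take $C_0=2C$ and $\delta_g=\sup_r\delta_{g,r}C_0^{-r}$. ∎

## 7. Coefficient estimates

The coefficients $a_i(k)$ need not have a fixed sign. To use Proposition 6 in (12), we must show that replacing them by their absolute values costs only a bounded factor.

For $w\ge0$, put $J(w)=\int_0^1e^{-wt^2}dt$. Then $J(w)\asymp(1+w)^{-1/2}$.

**Lemma 7.** *Let $L(y)=L_1y+L_2y^2+\cdots$ be a convergent real series with $L_1>0$. Let $\beta(y,t)$ be continuous and bounded on $\{|y|<y_1\}\times[0,1]$ and holomorphic in $y$, with $\beta(0,t)=1$. For $\nu\ge0$ put*

$$U(y)=\int_0^1e^{\nu(1-t^2)L(y)}\beta(y,t)\,dt=\sum_kU_ky^k.$$

*The following hold for $0<y\le y_0$. Here $y_0$ and all constants depend only on $L$, $y_1$ and a bound for $|\beta|$.*

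(a) *$U(y)=e^{\nu L(y)}J(\nu L(y))(1+O(y))$.*

(b) *$|U(ye^{i\alpha})|\le C|U(y)|e^{-c\nu y\alpha^2}$ for $|\alpha|\le\pi$.*

(c) *$U(ye^{i\alpha})=U(y)e^{\nu(L(ye^{i\alpha})-L(y))}(1+O(\alpha))$ for $|\alpha|\le1$.*

(d) *$|U_k|y^k\le C|U(y)|(1+\nu y)^{-1/2}$ for all $k$, and $\sum_k|U_k|y^k\le C|U(y)|$.*

*Proof.* Part (a) follows from $\beta=1+O(y)$.

For (b), use $0\le1-\cos j\alpha\le j^2(1-\cos\alpha)$ to obtain

$$L(y)-\operatorname{Re}L(ye^{i\alpha})=\sum_jL_jy^j(1-\cos j\alpha)\ge cy\alpha^2.\tag{15}$$

Decrease $c$ so that $L_*:=L(y)-cy\alpha^2\ge L(y)/2$ for $|\alpha|\le\pi$. Then $|U(ye^{i\alpha})|\le Ce^{\nu L_*}J(\nu L_*)$ and $J(\nu L_*)\le CJ(\nu L(y))$. Together with (a), this gives (b).

For (c), note that $\operatorname{Re}L(ye^{i\alpha})\ge cy$ when $|\alpha|\le1$. The $\alpha$-derivative of $(e^{-\nu L}U)(ye^{i\alpha})$ therefore has modulus at most

$$C\int_0^1(1+\nu yt^2)e^{-c\nu yt^2}dt\le C(1+\nu y)^{-1/2}\le C|e^{-\nu L(y)}U(y)|.$$

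The first bound in (d) follows from (b) and Cauchy's formula.

For the second we use the classical Carlson–Beurling argument. Let $b_k$ be the Fourier coefficients of $T(\alpha)=e^{\nu(L(ye^{i\alpha})-L(y))}$. Put $w=1+\nu y$ and $k_0=\nu yL'(y)$. By (15), $|T|\le e^{-c\nu y\alpha^2}$. Also $|T'-ik_0T|\le C\nu y|\alpha||T|$. Parseval's identity gives

$$\sum_k\big(w+(k-k_0)^2\big)|b_k|^2\le Cw^{1/2}.$$

Since $\sum_k(w+(k-k_0)^2)^{-1}\le Cw^{-1/2}$, Cauchy–Schwarz gives $\sum|b_k|\le C$.

In the submultiplicative norm $\|\sum c_k y^k\|=\sum|c_k|y^k$, this says that $\|e^{\nu L}\|\le Ce^{\nu L(y)}$ for every $\nu\ge0$. Cauchy's estimates give $\|\beta(\cdot,t)\|\le C$. Hence

$$\|U\|\le C\int_0^1e^{\nu(1-t^2)L(y)}dt\le C|U(y)|.\qquad∎$$

The lemma applies to our functions as follows. Take $L=\log(1+x/h)$, and put $B_j(l)=2h\sqrt l\,I_j(h(e^l-1))$. This is holomorphic at $l=0$, with $B_j(0)=\sqrt{2h}$. Substituting $h(e^{t^2L}-1)$ for the integration variable in the definition of $f_{m,\varepsilon}$ gives

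$$\frac{f_{m,\varepsilon}}z=\int_0^1e^{m(1-t^2)L}\beta\,dt,\qquad
\beta=e^{(h\varepsilon+h/2)(1-t^2)L}\sqrt{\frac L{2x}}\,B_{\bar m}(t^2L).\tag{16}$$

So Lemma 7 applies with $y=x$ and $\nu=m$, uniformly in $m\ge0$ and $|\varepsilon|\le1$. It also applies to $(f_{m,\varepsilon}\circ\varphi)/z$. That function is obtained from (16) by replacing $x$ with the real series $\varphi^2/2=x+O(x^2)$ and multiplying by $\varphi/z=1+O(x)$.

## 8. Proofs of the asymptotic results

### Proof of Theorem 2

Put $M=E\prod_if_i/(3A)^\chi$. Since $\chi\equiv n\pmod 2$, this is even in $z$, hence a Laurent series in $x$.

**The main term.** Insert Proposition 6 into (12). For a common colour $\xi$, the total power of $\xi$ is

$$\xi^{1-g-r+nN+|m|-|k|}=\xi^{|m|-2\chi}=1.$$

Thus all $h$ colours contribute equally. We also have $2r+\sum(2k_i+1)=3\chi$. By (11), the main term is $h^gG_{g,n}$ times

$$[z^{3\chi}]\,(E\circ\varphi)\frac{z\varphi'}\varphi\prod_i(f_i\circ\varphi)
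=\operatorname*{Res}_{z=0}\,(M\circ\varphi)\frac{d\varphi}\varphi
=\frac1{2\pi}\int_{-\pi}^\pi M(x_\theta e^{i\alpha})\,d\alpha.\tag{17}$$

**The saddle point.** For small $\kappa$ we have $x_\theta\asymp\theta$, so $|m|x_\theta\asymp\chi$. The function $\log(3A/z^3)$ is a real power series in $x$. By the identity in (15), its real part changes by $O(x_\theta\alpha^2)$ between $x_\theta$ and $x_\theta e^{i\alpha}$. Lemma 7(b) now gives, for $|\alpha|\le\pi$,

$$\Big|\frac{M(x_\theta e^{i\alpha})}{M(x_\theta)}\Big|\le C_ne^{-(c|m|-C\chi)x_\theta\alpha^2}\le C_ne^{-c'\chi\alpha^2},\tag{18}$$

provided $\kappa$ is small in terms of $N$.

The definition of $x_\theta$ says that $\Psi'(x_\theta)=0$. Therefore

$$\sigma^2=(x\partial_x)^2\Psi(x_\theta)=\frac{|m|hx_\theta}{(h+x_\theta)^2}+O(\chi x_\theta)=\tfrac32\chi\,(1+O(\theta)).\tag{19}$$

On the circle $|x|=x_\theta$ we have $(x\partial_x)^3\Psi=O(\chi)$. So Lemma 7(c) gives, for $|\alpha|\le1$,

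$$\frac{M(x_\theta e^{i\alpha})}{M(x_\theta)}=\exp\big(-\tfrac12\sigma^2\alpha^2+O(\chi|\alpha|^3)\big)\,(1+O_n(\alpha)).$$

Use this for $|\alpha|\le\chi^{-2/5}$ and use (18) elsewhere. It follows that (17) equals $M(x_\theta)(2\pi\sigma^2)^{-1/2}(1+o(1))$, uniformly.

**The error term.** Define $s>0$ by $\varphi(s)=\sqrt{2x_\theta}$. Then $s^3=3A(x_\theta)$ and $s^2\asymp\theta$. Decrease $\kappa$ so that $C_0s^2\le\frac12$. The error from Proposition 6, divided by $h^gG_{g,n}$, is at most

$$C_n\delta_g\sum_{|k|\le D}C_0^{\,r}\prod_i|a_i(k_i)|
=C_n\delta_g\,s^{-3\chi}\sum_{|k|\le D}(C_0s^2)^r\prod_i|a_i(k_i)|s^{2k_i+1}.$$

We may assume that $m_1$ is the largest of the $m_i$, so $m_1s^2\ge c\chi/n$. Apply the first bound of Lemma 7(d) to $a_1$. Then sum freely over $r,k_2,\dots,k_n$, which determine $k_1$, using the second bound for $a_2,\dots,a_n$. The result is at most

$$C_n\delta_g\,\chi^{-1/2}s^{-3\chi}\prod_i|f_i(x_\theta)|=C_n\delta_g\,\chi^{-1/2}|M(x_\theta)|.$$

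By (19), this is $o(1)$ times the main term. Every smallness condition imposed on $\kappa$ depended only on $N$. ∎

### Proof of Corollary 3

Write $x_\theta=\frac{3h}2\theta(1+b\theta+O(\theta^2))$ and use $3A=z^3(1+\frac25\rho_{0,1}x+O(x^2))$. The terms containing $b$ cancel in $\Phi$, and Lemma 4(a) gives

$$\Phi(\theta)=\Big(-\frac98-\frac{3h}5\rho_{0,1}\Big)\theta^2+O(\theta^3)=\frac{h^2-46}{40}\theta^2+O(\theta^3).$$

**Part 1.** By passing to subsequences, it suffices to treat fixed $g$ and $g\to\infty$.

For fixed $g$, the coefficients of $Q_g$ are nonnegative and $\int\psi_1^D=1/(24^gg!)>0$. So $Q_g(m)\asymp|m|^D$, and Theorem 1 gives $p_g/Q_g\to1$. Since $|m|\Phi(\theta)\to0$, the claim follows.

Now let $g\to\infty$, and put

$$f_i^0=\sum_k(m_i/h)^k\,\mathcal Bu^k=z\int_0^1e^{m_i(1-t^2)x/h}dt.$$

The coefficients of these series are nonnegative, so (7) gives $Q_g(m)\sim h^gG_{g,n}[z^{3\chi}]\prod_if_i^0$. The saddle-point argument above applies with $L=x/h$, with $z^3$ in place of $3A$, and with $1$ in place of $E$. The saddle is $x_0=3h\theta/2$, and the variance is $3\chi/2$. Hence

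$$Q_g(m)\sim h^gG_{g,n}\frac{e^{3\chi/2}\prod_i\big(\sqrt{2x_0}\,J(m_ix_0/h)\big)}{(3h\theta)^{3\chi/2}\sqrt{3\pi\chi}}.\tag{20}$$

Divide the formula of Theorem 2 by (20), using Lemma 7(a) for the $f_i$. The exponential factors give $e^{|m|\Phi(\theta)}$. Each of

$$E(x_\theta),\qquad \frac{x_\theta}{x_0},\qquad \frac{2\sigma^2}{3\chi},\qquad \frac{\log(1+x_\theta/h)}{x_0/h}$$

is $1+O(\theta)$. The ratios of values of $J$ are also $1+O(\theta)$, because $J(w)$ is decreasing and $\sqrt w\,J(w)$ is increasing. This proves part 1.

**Part 2.** Since $46$ is not a square, $|\Phi(\theta)|\asymp\theta^2$ for small $\kappa$. Also $d\asymp|m|$. If $g^2/d\to\lambda<\infty$, then $\theta\to0$ and $|m|\theta^2\to4\lambda/h$, so part 1 gives the stated limit.

If $g^2/d$ is bounded away from zero along a subsequence, then so is $|m|\theta^2$, and $g\to\infty$ along that subsequence. The error $O(\theta)$ is then negligible compared with $|m|\theta^2=\chi\theta$. Thus $\log(p_g/Q_g)$ does not tend to zero.

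**Part 3.** On $|\varepsilon_i|\le\frac12$, the ratio $P_{g,\bar m}(m+h\varepsilon)/P_{g,\bar m}(m)$ is bounded. For fixed $g$ this follows from Theorem 1, and for $g\to\infty$ from Theorem 2 and Lemma 7(a).

The functions $m_i^{h\varepsilon_i}c(m_i)\gamma_{m_i}(\varepsilon_i)$ are also bounded there, because $\sum_{j\le m}\lceil j/h\rceil^{-1}=h\log m+O(1)$.

By Theorem 1, the ratio of the two invariants in part 3 is therefore the coefficient of $\prod\varepsilon_i^{b_i}$ in $\prod_im_i^{-h\varepsilon_i}$ times a uniformly bounded holomorphic function equal to $1$ at the origin. Cauchy's estimates show that this coefficient is

$$\prod_i\frac{(-h\log m_i)^{b_i}}{b_i!}\,\Big(1+O\big(1/\log\min_i m_i\big)\Big).\qquad∎$$
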